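\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\rise}[2]{#1^{\overline{#2}}}
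\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title{Closed Forms and Positivity for Permutation Pattern Character Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_{\id_k}(\pi)$ be the number of increasing subsequences of length $k$ in $\pi\in S_n$. For large $n$, the mean of $\chi^{\lambda[n]}N_{\id_k}$ is a polynomial $a^\lambda_{\id_k}(n)$. Iskander proved that this polynomial has a closed form in $n$ and $k$, with coefficients that are computed by an algorithm, and that it gives the mean when $n\ge k+|\lambda|-1$. We determine all of the coefficients, find the exact range in which the polynomial gives the mean, and obtain a closed form for the mean for all $n\ge k$. Gaetz and Pierson conjectured that the means are nonnegative, that the real roots of $a^\lambda_{\id_k}$ are less than $k$, and that all of its roots are real. Iskander disproved the last assertion. We prove the other two for every $\lambda$, $n$ and $k$. The proofs combine Iskander's enumeration of order-preserving partial permutations with the spectrum of the Reiner--Saliola--Welker shuffling operators.
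\end{abstract}

\maketitle

\section{Introduction}

For $\pi\in S_n$ and $\sigma\in S_k$, let $N_\sigma(\pi)$ count the subsequences of $\pi(1),\dots,\pi(n)$ whose entries are in the same relative order as $\sigma(1),\dots,\sigma(k)$. In particular, $N_{\id_k}$ counts increasing subsequences of length $k$. Given patterns $\sigma_1,\dots,\sigma_q$ and a partition $\Lambda\vdash n$, put
\[
A^\Lambda_{\sigma_1,\dots,\sigma_q}:=\frac1{n!}\sum_{\pi\in S_n}\chi^\Lambda(\pi)N_{\sigma_1}(\pi)\cdots N_{\sigma_q}(\pi).
\]
If $M^\sigma_\rho$ denotes the mean of $N_\sigma$ on the conjugacy class of cycle type $\rho$, then $A^\Lambda_\sigma$ is the coefficient of $\chi^\Lambda$ in the class function $\rho\mapsto M^\sigma_\rho$.

Write $\lambda[n]:=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$. We use this symbol only when it is a partition, that is, when $n\ge|\lambda|+\lambda_1$. Gaetz and Ryba \cite{GR} proved that for $\sigma\in S_k$ and large $n$, the number $A_\sigma^{\lambda[n]}$ is given by a polynomial $a^\lambda_\sigma(n)$ of degree at most $k-|\lambda|$. This was extended to products of patterns by Gaetz and Pierson \cite{GP} and to more general statistics by Hamaker and Rhoades \cite{HR}. Gaetz and Pierson also made the following conjecture, which we divide into three parts, and proved it for $|\lambda|\le2$.

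\begin{conjecture}[Gaetz--Pierson \cite{GP}, Conjecture 1.4]\label{conj}
\phantom{.}
\begin{itemize}
\item[(a)] $A^\Lambda_{\id_k}\ge0$ for all $k$ and $\Lambda$.
\item[(b)] Every real root of a nonzero polynomial $a^\lambda_{\id_k}$ is less than $k$.
\item[(c)] Every root of a nonzero polynomial $a^\lambda_{\id_k}$ is real.
\end{itemize}
\end{conjecture}

The strongest earlier results are due to Iskander. Throughout the paper, $x!:=\Gamma(x+1)$, and $1/x!:=0$ when $x$ is a negative integer. We write $(x)_j$ and $\rise xj$ for the falling and rising factorials, and $\binom xj:=(x)_j/j!$, which is taken to be zero for $j<0$.

\begin{theorem}[Iskander \cite{Isk}, Theorem 1.5]\label{isk}
Let $\lambda\vdash d\ge1$. There are rational numbers $\theta_\lambda^{(1)},\dots,\theta_\lambda^{(3d)}$ such that for all $k\ge0$,
\begin{equation}\label{theta-form}
(n)_d\cdot a^\lambda_{\id_k}(n)=\sum_{i=1}^{3d}\theta^{(i)}_\lambda\,\frac{(\frac i2)!}{(k-\frac i2)!}\binom{n-d+\frac i2}{k}.
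\end{equation}
Moreover, $A^{\lambda[n]}_{\id_k}=a^\lambda_{\id_k}(n)$ when $n\ge k+d-1$.
\end{theorem}

\noindent
Iskander gave formulas for the last two coefficients $\theta_\lambda^{(i)}$ and an algorithm for the others. From these he deduced that Conjecture~\ref{conj}(c) fails for $\lambda=(2,1)$ and $k=14$. He also showed that (a) holds for $\Lambda=\lambda[n]$ when $k$ is large in terms of $\lambda$, and verified it by computer for $|\lambda|\le10$.

Our first goal is to make Theorem~\ref{isk} fully explicit and to remove its restriction on $n$. Let $f^{\lambda/\eta}$ be the number of standard tableaux of shape $\lambda/\eta$, and let $\len(\eta)$ be the number of parts of $\eta$. A \emph{hook} is a nonempty partition $\eta$ with $\eta_2\le1$.

\begin{definition}\label{list-def}
For $\lambda\vdash d$, let $\calL(\lambda)$ be the list of triples $(w,p,\alpha)$ consisting of $\bigl(\frac{f^\lambda}{d!}(\frac d2)!,\,d,\,\frac d2\bigr)$ and, for each hook $\eta\subseteq\lambda$ of size $h$ and each $0\le j<h$, the triple
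\[
w=(-1)^{h+j}\binom{h-1}{j}\frac{f^{\lambda/\eta}}{(d-h)!}\left(\frac{d-\len(\eta)+j}{2}\right)!,\qquad p=d-h+1,\qquad \alpha=\frac{d+\len(\eta)-j}{2}-1.
\]
\end{definition}

\begin{theorem}\label{main-formula}
For all $\lambda\vdash d$ and $k\ge0$, we have
\begin{equation}\label{closed}
a^\lambda_{\id_k}(n)=\sum_{(w,p,\alpha)\in\calL(\lambda)}\frac{w}{(n)_{d-p}\,(k-\alpha)!}\binom{n-d+\alpha}{k-p}.
\end{equation}
If $d\ge1$, then the coefficients in \eqref{theta-form} are
\begin{equation}\label{theta}
\theta^{(i)}_\lambda=\frac1{(\frac i2)!}\sum_{\substack{(w,p,\alpha)\in\calL(\lambda)\\ i/2-\alpha\in\{0,\dots,p\}}}w\binom{p}{\frac i2-\alpha}(\alpha)_{p+\alpha-i/2}.
\end{equation}
\end{theorem}

\begin{example}
The list $\calL((1,1))$ consists of $(\frac12,2,1)$, $(-(\frac12)!,2,\frac12)$, $(1,1,1)$ and $(-(\frac12)!,1,\frac12)$. Formula \eqref{theta} gives $\theta^{(1)},\dots,\theta^{(6)}=-\frac14,1,-\frac43,1,-\frac4{15},\frac1{12}$, in agreement with \cite[Figure 1]{Isk}.
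\end{example}

\noindent
The next theorem turns \eqref{closed} into a closed form for every mean $A^\Lambda_{\id_k}$. It also says exactly when a single polynomial suffices.

\begin{theorem}\label{main-range}
\phantom{.}
\begin{itemize}
\item[(i)] For $\Lambda\vdash n$ and $i\ge0$, let $\Lambda^{(i)}:=(\Lambda_1+1,\dots,\Lambda_i+1,\Lambda_{i+2},\Lambda_{i+3},\dots)$. For all $0\le k\le n$,
\[
A^\Lambda_{\id_k}=\sum_{i\ge0}(-1)^i\,a^{\Lambda^{(i)}}_{\id_k}(n),
\]
and only the terms with $|\Lambda^{(i)}|\le k$ can be nonzero.
\item[(ii)] Let $\lambda\ne\varnothing$ and $n\ge\max(k,|\lambda|+\lambda_1)$. Then $A^{\lambda[n]}_{\id_k}\le a^\lambda_{\id_k}(n)$. Equality holds if and only if
\[
n\ge\begin{cases}k+\lambda_1-1&\text{when }\len(\lambda)=1,\\ k+\lambda_1&\text{when }\len(\lambda)\ge2.\end{cases}
\]
\end{itemize}
\end{theorem}

\noindent
Thus the threshold in Theorem~\ref{isk} is optimal only for $\lambda=(d)$ and $\lambda=(d-1,1)$. For a column, for example, $k+d-1$ can be replaced by $k+1$.

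Our second goal is to settle the rest of Conjecture~\ref{conj}. Set $k_0(\lambda):=|\lambda|+1$ if $\lambda$ is a nonempty row or a column of odd length, and $k_0(\lambda):=|\lambda|$ otherwise.

\begin{theorem}\label{main-pos}
Conjecture~\ref{conj}(a) is true. More precisely:
\begin{itemize}
\item[(i)] For all $\Lambda$ and all $\sigma_1\in S_{k_1},\dots,\sigma_q\in S_{k_q}$, we have $|A^\Lambda_{\sigma_1,\dots,\sigma_q}|\le A^\Lambda_{\id_{k_1},\dots,\id_{k_q}}$.
\item[(ii)] We have $A^{\lambda[n]}_{\id_k}>0$ if and only if $k_0(\lambda)\le k\le n$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main-roots}
Conjecture~\ref{conj}(b) is true. More precisely, for $\lambda\vdash d$ there are rational numbers $b^\lambda_m\ge0$, independent of $k$ and with $b^\lambda_{k_0(\lambda)}>0$, such that
\begin{equation}\label{pos-expansion}
a^\lambda_{\id_k}(n)=\sum_{m=k_0(\lambda)}^k b^\lambda_m\,\frac{\rise{(n+1)}{m-d}}{(k+m-d)!}\binom{n-m}{k-m}.
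\end{equation}
Hence $a^\lambda_{\id_k}$ is zero if $k<k_0(\lambda)$. Otherwise it has degree exactly $k-d$ and is positive for all real $n>k-1$.
\end{theorem}

\noindent
Since $n!A^\Lambda_{\id_k}$ is an integer, Theorem~\ref{main-pos} shows that $n!M^{\id_k}$ is the character of a representation of $S_n$. The inequality $A^\Lambda_{\id_k}\ge0$ has a very short proof. Reiner, Saliola and Welker \cite{RSW} showed that $\sum_\pi N_{\id_k}(\pi)\pi$ is positive semidefinite, and $n!A^\Lambda_{\id_k}$ is its trace on an irreducible module. This connection seems not to have been noticed. Semidefiniteness does not give Theorem~\ref{main-roots}, because $a^\lambda_{\id_k}(n)$ is not such a trace when $n$ is small or is not an integer. For that theorem we use the eigenvalues of these operators, which are due to Dieker and Saliola \cite{DS}, Lafreni\`ere \cite{Laf}, and Brauner, Commins, Grinberg and Saliola \cite{BCGS}.

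We give three applications. The bound $k-1$ on the real roots is attained by $a^\varnothing_{\id_k}(n)=\frac1{k!}\binom nk$, and for any other $\lambda$ it is sharp up to an additive constant.

\begin{corollary}\label{top-root}
Fix $\lambda\ne\varnothing$. As $k\to\infty$, the largest real root of $a^\lambda_{\id_k}$ is $k-1-\frac{|\lambda|}2+O(\frac1k)$.
\end{corollary}

\noindent
Iskander proved that there are at most $|\lambda|-1$ conjugate pairs of non-real roots \cite[Corollary 1.9]{Isk}. We can replace $|\lambda|$ by the largest hook length, which may be as small as $2\sqrt{|\lambda|}-1$.

\begin{corollary}\label{nonreal}
If $\lambda\ne\varnothing$ and $k\ge k_0(\lambda)$, then $a^\lambda_{\id_k}$ has at most $\lambda_1+\len(\lambda)-2$ conjugate pairs of non-real roots.
\end{corollary}

\noindent
We do not know whether this bound is sharp in general, and we do not classify the real-rooted cases.

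Finally, let $m_j(\pi)$ be the number of $j$-cycles of $\pi$, and give $m_j$ degree $j$. By a dimension count, Iskander showed that some nonzero polynomial in the $m_j$ of degree at most $24$ is orthogonal to $N_{\id_k}$ on $S_n$ for all $n$ and $k$ \cite[Corollary 1.14]{Isk}. He left open the construction of an example. We give one of degree $12$. Write $m_j(\tau)$ for the number of parts of a partition $\tau$ equal to $j$.

\begin{corollary}\label{kernel}
Let
\[
F:=\sum_{\tau\vdash6}2^{\len(\tau)}\chi^{(2,2,2)}_\tau\prod_{j\ge1}\binom{m_{2j}}{m_j(\tau)}.
\]
Then $F\ne0$, and $\sum_{\pi\in S_n}F(\pi)N_{\id_k}(\pi)=0$ for all $n$ and $k$.
\end{corollary}

The paper is organized as follows. Section~\ref{background} collects facts about tableaux and character polynomials. Section~\ref{overview} introduces the transform on which the proofs rest and states the intermediate results. Section~\ref{traces} computes traces of the shuffling operators. Section~\ref{positivity} proves Theorems~\ref{main-range}(ii), \ref{main-pos} and \ref{main-roots}, and Section~\ref{explicit} proves Theorems~\ref{main-formula} and \ref{main-range}(i). The corollaries are proved in Section~\ref{applications}.

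\section{Background on Tableaux and Character Polynomials}\label{background}

We use the notation of \cite[Chapter I]{Mac} for symmetric functions. The \emph{content} of the box in row $i$ and column $j$ is $j-i$. We write $\mu\prec\Lambda$ if $\Lambda/\mu$ is a horizontal strip, that is, if $\Lambda_1\ge\mu_1\ge\Lambda_2\ge\mu_2\ge\cdots$. It is immediate that
\begin{equation}\label{interlace}
\mu\prec\lambda[n]\iff\lambda\prec\mu\text{ and }\mu_1\le n-|\lambda|.
\end{equation}

\begin{definition}
For a partition $\mu$, let $D^\mu:=\sum_{j\ge0}(-1)^jf^{\mu/(1^j)}$. Equivalently, $D^\mu$ is the coefficient of $s_\mu$ in $(1-p_1)^{-1}\sum_j(-1)^je_j$.
\end{definition}

\begin{lemma}\label{D-lem}
We have $D^\mu\ge0$, with equality exactly when $\mu$ is a nonempty row or a column of odd length. The least size of a partition $\mu\succ\lambda$ with $D^\mu>0$ is $k_0(\lambda)$, and it is attained by a partition $\mu$ with $\mu_1=\lambda_1$.
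\end{lemma}

\begin{proof}
The number $f^{\mu/(1^j)}$ counts standard tableaux of shape $\mu$ with $1,\dots,j$ in the first column. So $D^\mu$ counts those for which the largest such $j$ is even; these are the desarrangement tableaux of \cite{RSW}. This settles rows and columns. Any other shape has a standard tableau with $1,2$ in the first column and $3$ in the first row. For the last claim, take $\mu=\lambda$ if $D^\lambda>0$, and otherwise append a part equal to $1$ to $\lambda$.
\end{proof}

Following \cite[Section 2]{Isk}, define class functions on every $S_n$ by
\[
I_\tau:=\prod_{j\ge1}\binom{m_j}{m_j(\tau)},\qquad Y^\kappa:=\sum_{\tau\vdash|\kappa|}\chi^\kappa_\tau I_\tau.
\]
On $S_n$, the Frobenius characteristic of $I_\tau$ is $z_\tau^{-1}p_\tau h_{n-|\tau|}$, so that of $Y^\kappa$ is $s_\kappa h_{n-|\kappa|}$. By Pieri's rule, for $\Lambda\vdash n$,
\begin{equation}\label{pieri}
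\langle\chi^\Lambda,Y^\kappa\rangle=\begin{cases}1&\text{if }\kappa\prec\Lambda,\\0&\text{otherwise.}\end{cases}
\end{equation}

Given a sequence $u=(u_1,u_2,\dots)$ in a commutative $\Q$-algebra, put $u_\tau:=\prod_iu_{\tau_i}$, and let $s_\kappa[u]$ be the image of $s_\kappa$ under $p_j\mapsto u_j$. Orthogonality of characters gives
\begin{equation}\label{cauchy}
\sum_{\tau\vdash m}I_\tau u_\tau=\sum_{\kappa\vdash m}Y^\kappa s_\kappa[u].
\end{equation}
We need two standard evaluations. Both follow from the rule $s_\lambda[u+u']=\sum_\eta s_\eta[u]s_{\lambda/\eta}[u']$. First, if $u_j=X^j-1+\delta_{j1}y$ and $\lambda\vdash d$, then
\begin{equation}\label{hook-eval}
s_\lambda[u]=\frac{f^\lambda y^d}{d!}+\sum_{\text{hooks }\eta\subseteq\lambda}\frac{f^{\lambda/\eta}\,y^{d-|\eta|}}{(d-|\eta|)!}\,(-1)^{\len(\eta)}(1-X)X^{\eta_1-1}.
\end{equation}
Second, if $u_j=X_1^j+X_2^j-Z^j$, then
\begin{equation}\label{super-vanish}
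s_\kappa[u]=0\qquad\text{whenever }\kappa_3\ge2,
\end{equation}
since such a $\kappa$ is not obtained by adding a vertical strip to a shape with at most two rows.

\section{Proof Overview}\label{overview}

Fix $\lambda\vdash d$. We will show that the whole family $(a^\lambda_{\id_k})_{k\ge0}$ is an explicit transform of its sequence of leading coefficients. We then compute that sequence in two ways. One computation is a sum of nonnegative terms, and the other is a closed form.

The starting point is the following trace formula.

\begin{theorem}[Lafreni\`ere \cite{Laf}; Brauner--Commins--Grinberg--Saliola \cite{BCGS}]\label{spectrum}
For $\mu\prec\Lambda$, define
\[
\calE_{\Lambda/\mu}(k):=\sum_{r=|\mu|}^k\frac{(-1)^{k-r}}{(k-r)!\,(r-|\mu|)!}\prod_{c\in\Lambda/\mu}(r+1+c),
\]
where $c$ runs over the contents of the boxes. Then for $\Lambda\vdash n$ and $0\le k\le n$,
\[
n!A^\Lambda_{\id_k}=\sum_{\mu\prec\Lambda}D^\mu\calE_{\Lambda/\mu}(k).
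\]
\end{theorem}

\noindent
The numbers $\calE_{\Lambda/\mu}(k)$ are the eigenvalues of $\sum_\pi N_{\id_k}(\pi)\pi$. They are obtained from a recursion in \cite{Laf} and are written as supersymmetric functions in \cite{BCGS}. As we need them in the form above, we include a proof in Section~\ref{traces}.

\begin{definition}
For a function $\phi$ on $\Z_{\ge0}$, let
\[
\calT_k[\phi](n):=\frac1{(n)_d}\sum_{r=0}^k\frac{(-1)^{k-r}}{(k-r)!}\,\phi(r)\,\rise{(n-d+1)}{r}.
\]
For $\mu\succ\lambda$, let $\bar\mu:=(\mu_2,\mu_3,\dots)$, so that $\bar\mu\prec\lambda$. Define
\[
\phi_\mu(r):=\frac{\prod_{c\in\lambda/\bar\mu}(r+c)}{(r-|\mu|)!\,(r+\mu_1)!},\qquad C_\lambda(r):=\sum_{\mu\succ\lambda}D^\mu\phi_\mu(r).
\]
\end{definition}

\noindent
The last sum is finite for each $r$, and it vanishes for $r<d$. If $\phi(r)=0$ for all $r<d$, then
\begin{equation}\label{T-poly}
\calT_k[\phi](n)=\sum_{r=d}^k\frac{(-1)^{k-r}}{(k-r)!}\,\phi(r)\,\rise{(n+1)}{r-d}
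\end{equation}
is a polynomial of degree at most $k-d$, in which $n^{k-d}$ has coefficient $\phi(k)$.

\begin{proposition}\label{transform}
For $n\ge\max(k,d+\lambda_1)$, we have
\begin{equation}\label{A-sum}
A^{\lambda[n]}_{\id_k}=\sum_{\substack{\mu\succ\lambda\\ \mu_1\le n-d}}D^\mu\,\calT_k[\phi_\mu](n).
\end{equation}
Consequently $a^\lambda_{\id_k}=\calT_k[C_\lambda]$, and $C_\lambda(k)$ is the coefficient of $n^{k-d}$ in $a^\lambda_{\id_k}(n)$.
\end{proposition}

\begin{proof}
Let $\mu\prec\lambda[n]$. The boxes of $\lambda[n]/\mu$ in the first row have contents $\mu_1,\dots,n-d-1$. The others are the boxes of $\lambda/\bar\mu$ moved down by one row. Hence
\[
\prod_{c\in\lambda[n]/\mu}(r+1+c)=\frac{(r+n-d)!}{(r+\mu_1)!}\prod_{c\in\lambda/\bar\mu}(r+c),
\]
and so $\calE_{\lambda[n]/\mu}(k)=n!\,\calT_k[\phi_\mu](n)$. Now \eqref{A-sum} follows from Theorem~\ref{spectrum} and \eqref{interlace}. Only the terms with $|\mu|\le k$ can be nonzero, so for large $n$ the condition $\mu_1\le n-d$ may be dropped.
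\end{proof}

The transform is easy to evaluate on the functions
\[
\psi_{p,\alpha}(r):=\frac1{(r-p)!\,(r-\alpha)!}\qquad(p\in\Z_{\ge0},\ \alpha\in\mathbb R).
\]

\begin{lemma}\label{psi-lem}
We have
\begin{equation}\label{T-psi}
\calT_k[\psi_{p,\alpha}](n)=\frac{\rise{(n-d+1)}{p}}{(n)_d\,(k-\alpha)!}\binom{n-d+\alpha}{k-p}.
\end{equation}
Moreover, for every integer $p'$ with $0\le p'\le p$,
\begin{equation}\label{lower-p}
\psi_{p,\alpha}=\sum_{l=0}^{p-p'}\binom{p-p'}{l}(\alpha-p')_{p-p'-l}\,\psi_{p',\alpha+l}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{T-psi} vanish if $k<p$. Otherwise, apply the Chu--Vandermonde identity
\[
\sum_{i=0}^K\frac{(-1)^{K-i}}{(K-i)!\,i!}\frac{\rise yi}{\Gamma(z+i)}=\frac1{\Gamma(z+K)}\binom{y-z}{K}
\]
with $K=k-p$, $i=r-p$, $y=n-d+1+p$ and $z=p-\alpha+1$. For \eqref{lower-p}, write $\psi_{p,\alpha}(r)=(r-p')_{p-p'}\,\psi_{p',\alpha}(r)$. Then expand the falling factorial of $r-p'=(r-\alpha)+(\alpha-p')$ by Vandermonde's identity, and use $(r-\alpha)_l/(r-\alpha)!=1/(r-\alpha-l)!$.
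\end{proof}

It therefore suffices to expand $C_\lambda$ in the functions $\psi_{p,\alpha}$. The next two propositions give two such expansions. They are proved in Sections~\ref{positivity} and \ref{explicit}, respectively.

\begin{proposition}\label{convex}
For $\mu\succ\lambda$, the function $\phi_\mu$ is a linear combination, with positive rational coefficients, of the functions $\psi_{m,d-m}$ for $|\mu|\le m\le d+\mu_1$.
\end{proposition}

\begin{proposition}\label{leading}
For all integers $r\ge0$, we have $C_\lambda(r)=\sum_{(w,p,\alpha)\in\calL(\lambda)}w\,\psi_{p,\alpha}(r)$.
\end{proposition}

\section{Traces of the shuffling operators}\label{traces}

In this section we prove Theorem~\ref{spectrum}. The argument follows the approach of \cite{DS,Laf,BCGS}: we lift eigenvectors from shorter words by inserting a letter, and we track the eigenvalue with a Jucys--Murphy element.

Let $V$ be a complex vector space of dimension at least $n$, with a basis whose elements we call letters. Give $\calA:=\bigoplus_mV^{\otimes m}$ the inner product for which the words are orthonormal. Let $U_a$ be the sum over all ways of inserting the letter $a$ into a word. Its adjoint $\partial_a$ is the sum over all ways of deleting one occurrence of $a$. Let $E_{ba}$ be the sum over all ways of changing one occurrence of $a$ to $b$. The $U_a$ commute with one another, as do the $\partial_a$, and on $V^{\otimes m}$ we have
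\begin{equation}\label{commutators}
\partial_aU_b=U_b\partial_a+E_{ba}+(m+1)\delta_{ab},\qquad E_{ba}\partial_c=\partial_cE_{ba}-\delta_{bc}\partial_a.
\end{equation}
In the first relation, the last term comes from deleting the letter just inserted. The term $E_{ba}$ appears because deleting an old letter merges two places for insertion into one. The second relation records the case in which the changed letter is the one deleted.

Define
\[
R_j:=\frac1{j!}\sum_{a_1,\dots,a_j}U_{a_1}\cdots U_{a_j}\partial_{a_j}\cdots\partial_{a_1},\qquad R_{-1}:=0.
\]
A term of $j!R_j$ on a word of length $m$ is specified by a permutation of the positions, a set of $m-j$ positions on which it is increasing, and an ordering of the other $j$ positions. So $R_{m-k}$ acts on $V^{\otimes m}$ as $\sum_{\pi\in S_m}N_{\id_k}(\pi)\pi$. Let $\calN_k$ be the operator on $\calA$ that acts in this way in each degree $m\ge k$ and as zero in lower degrees, and put $\calN_{-1}:=0$. These operators commute with $\GL(V)$ and with the $E_{ba}$.

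\begin{lemma}\label{lift}
On $V^{\otimes(m-1)}$, for $0\le k\le m$, we have
\[
\calN_kU_b=U_b\calN_{k-1}+(k+1)U_b\calN_k+\sum_aU_aE_{ba}\calN_k.
\]
\end{lemma}

\begin{proof}
Put $j:=m-k$. The case $j=0$ is trivial, so let $j\ge1$. Let $\partial^{(i)}$ denote the product $\partial_{a_j}\cdots\partial_{a_1}$ with $\partial_{a_i}$ omitted. Use \eqref{commutators} to move $U_b$ to the left and then each $E_{ba_i}$ to the right. On $V^{\otimes(m-1)}$ this gives
\[
\partial_{a_j}\cdots\partial_{a_1}U_b=U_b\partial_{a_j}\cdots\partial_{a_1}+\sum_{i=1}^j\Bigl(\partial^{(i)}E_{ba_i}+(m-i+1)\delta_{a_ib}\partial^{(i)}-\sum_{l<i}\delta_{a_lb}\partial^{(l)}\Bigr).
\]
Multiply on the left by $U_{a_1}\cdots U_{a_j}/j!$ and sum over the letters. Since $\frac1j\sum_{i=1}^j(m-2i+2)=m+1-j$, we obtain
\[
R_jU_b=U_bR_j+(m+1-j)U_bR_{j-1}+\sum_aU_aR_{j-1}E_{ba},
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
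The operator $U_a$ is multiplication by $a$ in the shuffle product on $\calA$. By Radford's theorem \cite{Rad}, the shuffle algebra is a polynomial ring on the Lyndon words, which include the letters. Hence $\calA$ is a free graded module over $\Sym V$. The subspace $K:=\bigcap_a\ker\partial_a$ is $\GL(V)$-stable and is the orthogonal complement of $\sum_aU_a\calA$. So multiplication gives an isomorphism $\Sym V\otimes K\to\calA$ of $\GL(V)$-modules. The character of $K$ is therefore $(1-p_1)^{-1}\sum_j(-1)^je_j$, and $K$ contains $D^\mu$ copies of the irreducible module indexed by $\mu$ whenever $|\mu|\le n$.

Let $W\subseteq K$ be one such copy. By Pieri's rule, $\Sym V\cdot W$ is a multiplicity-free sum of irreducible modules $W_\Lambda$ with $\Lambda\succ\mu$. We claim that for $m:=|\Lambda|\le n$ and every $k\ge0$, the operator $\calN_k$ acts on $W_\Lambda$ as the scalar $\calE_{\Lambda/\mu}(k)$. For $k>m$ both are zero, since $\calE_{\Lambda/\mu}(k)$ is a multiple of a difference of order $k-|\mu|$ of a polynomial of degree $m-|\mu|$. For $k\le m$ we induct on $m$.

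If $\Lambda=\mu$, then every $\partial_a$ kills $W_\Lambda$. So $\calN_k$ acts as $1$ for $k=m$ and as $0$ for $k<m$, as claimed. Otherwise, consider the equivariant map $U\colon V\otimes\calA\to\calA$ given by $b\otimes v\mapsto U_bv$. It sends $V\otimes(\Sym^{m-1-|\mu|}V\cdot W)$ onto $\Sym^{m-|\mu|}V\cdot W$. So for some $\Lambda'\succ\mu$ obtained by removing one box from $\Lambda$, it sends the $\Lambda$-component of $V\otimes W_{\Lambda'}$ onto $W_\Lambda$. Let $c$ be the content of this box. The operator $b\otimes v\mapsto\sum_aa\otimes E_{ba}v$ is the sum of the transpositions of the first tensor factor with the others. It is a Jucys--Murphy element, and it acts on the $\Lambda$-component as $c$. By Lemma~\ref{lift} and induction, $\calN_k$ acts on $W_\Lambda$ as
\[
\calE_{\Lambda'/\mu}(k-1)+(k+1+c)\,\calE_{\Lambda'/\mu}(k).
\]
This equals $\calE_{\Lambda/\mu}(k)$, as one sees by writing $r+1+c=(k+1+c)-(k-r)$ in the definition. The claim follows.

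Finally, compute the trace of $\calN_k$ on the $\Lambda$-isotypic part of $V^{\otimes n}$ and divide by the dimension of the irreducible $\GL(V)$-module indexed by $\Lambda$. By the claim, the result is $\sum_{\mu\prec\Lambda}D^\mu\calE_{\Lambda/\mu}(k)$. By Schur--Weyl duality, it is $\sum_\pi N_{\id_k}(\pi)\chi^\Lambda(\pi)$.
\end{proof}

\section{Positivity}\label{positivity}

\subsection{Nonnegativity of the means}

We begin with the part of Theorem~\ref{main-pos} that needs no eigenvalues. The proof is the semidefiniteness argument of \cite{RSW}, applied to vectors of the kind used in \cite{GR}.

\begin{proof}[Proof of Theorem~\ref{main-pos}(i)]
Let $\Lambda\vdash n$. Let $H_k$ be the real permutation module of $S_n$ with orthonormal basis $e_{(i_1,\dots,i_k)}$ indexed by tuples of distinct elements of $\{1,\dots,n\}$. For $\sigma\in S_k$, set
\[
v_\sigma:=\sum_{i_1<\dots<i_k}e_{(i_{\sigma(1)},\dots,i_{\sigma(k)})}.
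\]
Then $N_\sigma(\pi)=\langle\pi v_{\id_k},v_\sigma\rangle$. Also $v_\sigma=O_\sigma v_{\id_k}$, where $O_\sigma$ permutes the positions in a tuple. This operator is orthogonal and commutes with $S_n$.

On $H_{k_1}\otimes\cdots\otimes H_{k_q}$, put $v:=\bigotimes_iv_{\id_{k_i}}$ and $O:=\bigotimes_iO_{\sigma_i}$. The element $\Pi:=\frac{f^\Lambda}{n!}\sum_\pi\chi^\Lambda(\pi)\pi$ acts as an orthogonal projection commuting with $O$. Therefore
\[
f^\Lambda A^\Lambda_{\sigma_1,\dots,\sigma_q}=\langle\Pi v,O\Pi v\rangle,\qquad f^\Lambda A^\Lambda_{\id_{k_1},\dots,\id_{k_q}}=\|\Pi v\|^2,
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{A positive expansion}

The remaining positivity statements come from the fact that the boxes of a horizontal strip have distinct contents.

\begin{proof}[Proof of Proposition~\ref{convex}]
Whenever $p+s\ne0$, we have $(p+s)(r+c)=(p+c)(r+s)+(s-c)(r-p)$, and hence
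\begin{equation}\label{step}
(r+c)\,\psi_{p,-s}(r)=\frac{p+c}{p+s}\,\psi_{p,1-s}(r)+\frac{s-c}{p+s}\,\psi_{p+1,-s}(r).
\end{equation}
If $-p<c<s$, then both coefficients are positive.

Let $c_1>\dots>c_e$ be the contents of the horizontal strip $\lambda/\bar\mu$, where $e=d-|\mu|+\mu_1$. Since $c_1\le\lambda_1-1$ and $\lambda_1\le\mu_1$, we have $c_t\le\mu_1-t$. We also have $c_t>-\len(\lambda)\ge-|\mu|$. Now
\[
\phi_\mu(r)=(r+c_e)\cdots(r+c_1)\,\psi_{|\mu|,-\mu_1}(r),
\]
and we absorb the factors $r+c_1,\dots,r+c_e$ in this order. We claim that after $t$ steps we have a combination, with positive coefficients, of the functions $\psi_{p,-s}$ with
\[
p=|\mu|+i,\qquad s=\mu_1-t+i,\qquad 0\le i\le t.
\]
Indeed, if $t<e$, then each of these satisfies $-p<c_{t+1}<s$, so \eqref{step} carries the claim from $t$ to $t+1$. When $t=e$, we have $s=p-d$, and $p$ runs from $|\mu|$ to $d+\mu_1$.
\end{proof}

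By \eqref{T-psi}, for $m\ge d$ we have
\begin{equation}\label{atom}
\calT_k[\psi_{m,d-m}](n)=\frac{\rise{(n+1)}{m-d}}{(k+m-d)!}\binom{n-m}{k-m}.
\end{equation}
This is zero if $m>k$. If $m\le k$, it has degree $k-d$ and positive leading coefficient, and all its roots are real and at most $k-1$. Proposition~\ref{convex} thus has the following consequence.

\begin{corollary}\label{term-pos}
If $\mu\succ\lambda$ and $n>k-1$ is real, then $\calT_k[\phi_\mu](n)$ is positive for $|\mu|\le k$ and is zero for $|\mu|>k$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main-roots}]
By Proposition~\ref{convex} and Lemma~\ref{D-lem}, we can write $C_\lambda=\sum_{m\ge k_0(\lambda)}b^\lambda_m\psi_{m,d-m}$ with rational $b^\lambda_m\ge0$ and $b^\lambda_{k_0(\lambda)}>0$. Each $b^\lambda_m$ receives contributions only from the finitely many $\mu$ with $|\mu|\le m$. Applying $\calT_k$ and using Proposition~\ref{transform} and \eqref{atom} gives \eqref{pos-expansion}. The other claims follow from the properties of \eqref{atom} just noted.
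\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-pos}(ii)]
If $k>n$, the mean is zero. If $k\le n$, then \eqref{A-sum} and Corollary~\ref{term-pos} show that it is positive exactly when some $\mu\succ\lambda$ has $D^\mu>0$, $|\mu|\le k$ and $\mu_1\le n-d$. Since $\lambda_1\le n-d$, Lemma~\ref{D-lem} shows that this happens exactly when $k\ge k_0(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-range}(ii)]
By Proposition~\ref{transform},
\[
a^\lambda_{\id_k}(n)-A^{\lambda[n]}_{\id_k}=\sum_{\substack{\mu\succ\lambda\\ \mu_1>n-d}}D^\mu\,\calT_k[\phi_\mu](n).
\]
By Corollary~\ref{term-pos}, the sum is nonnegative, and it vanishes exactly when every $\mu$ in it with $D^\mu>0$ has $|\mu|>k$. Note that $n-d+1>\lambda_1\ge1$. If $\len(\lambda)\ge2$, the smallest $\mu$ in the sum is $(n-d+1,\lambda_2,\lambda_3,\dots)$. It has size $n-\lambda_1+1$ and satisfies $D^\mu>0$. If $\lambda=(d)$, the smallest $\mu$ in the sum with $D^\mu>0$ is $(n-d+1,1)$, of size $n-\lambda_1+2$. These sizes give the stated thresholds.
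\end{proof}

\section{Explicit formulas}\label{explicit}

\subsection{Means on conjugacy classes}

View a partial permutation of $\{1,\dots,n\}$ as a directed graph with an edge from each point of its domain to the image of that point. Its components are cycles and paths. A partial permutation with a cycle of length at least $2$ is never order-preserving. For the others we use the following theorem, which is the only result of \cite{Isk} that our proofs require.

\begin{theorem}[Iskander \cite{Isk}, Theorem 4.4]\label{parallel}
Suppose that a partial permutation has $k$ edges, $\nu$ loops, no other cycles, and $\ell$ paths with at least one edge. Its conjugate by a uniformly random element of $S_n$ is order-preserving with probability $1$ if $\ell=0$, and with probability
\[
2\sum_{i=0}^{\ell-1}\binom{\ell-1}i\frac{(\nu+1+i)!}{(k+1+i)!}
\]
if $\ell\ge1$.
\end{theorem}

Define a linear functional $\Phi_k$ on $\Q[x,y]$ by $\Phi_k(y^k):=1$ and
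\begin{equation}\label{Phi}
\Phi_k(x^\ell y^\nu):=\frac2{(k-\nu-1)!}\int_0^1t^{\nu+1}(1+t)^{\ell-1}(1-t)^{k-\nu-1}\,dt\qquad(\ell\ge1,\ \nu<k),
\end{equation}
with all other monomials sent to zero. By the beta integral, the probability in Theorem~\ref{parallel} is $\Phi_k(x^\ell y^\nu)$.

Give a set of edges with $\ell$ nontrivial paths, $\nu$ loops and $k$ edges in total the weight $x^\ell y^\nu T^k$. Let $g_j$ be the total weight of the sets of edges of a $j$-cycle, where the full set is excluded if $j\ge2$. An increasing subsequence of $\pi$ is the same as an order-preserving set of edges of $\pi$. Linearity of expectation therefore gives
\begin{equation}\label{M-formula}
M^{\id_k}_\rho=\Phi_k\bigl([T^k]\,g_\rho\bigr),\qquad g_\rho:=\prod_ig_{\rho_i}.
\end{equation}

The $g_j$ are computed in another form in \cite[Proposition B.1]{Isk}. We compute them with the transfer matrix $\left(\begin{smallmatrix}1&xT\\1&T\end{smallmatrix}\right)$, whose rows and columns record whether two consecutive edges are absent or present. Its eigenvalues $\xi_1,\xi_2\in\Q[x][[T]]$ satisfy
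\[
\xi_1+\xi_2=1+T,\qquad \xi_1=1+xT+O(T^2),\qquad \xi_2=(1-x)T+O(T^2).
\]
The trace of its $j$th power counts all sets of edges, with weight $T^j$ for the full set. Since also $g_1=1+yT$, we have
\begin{equation}\label{g}
g_j=\xi_1^j+\xi_2^j-T^j+\delta_{j1}yT\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{Q-lem}
Fix $k$, and let $\hat u_j:=(1-x)^j-1+\delta_{j1}y$. There are polynomials $Q_\kappa$, with $Q_\kappa=0$ for $|\kappa|>k$, such that for all $\Lambda\vdash n$ and all $\lambda$,
\begin{equation}\label{Q-sums}
A^\Lambda_{\id_k}=\sum_{\kappa\prec\Lambda}Q_\kappa(n),\qquad a^\lambda_{\id_k}=\sum_{\kappa\succ\lambda}Q_\kappa.
\end{equation}
If $|\kappa|\le k$, then $Q_\kappa$ has degree at most $k-|\kappa|$, and its coefficient of $n^{k-|\kappa|}$ is
\[
\frac1{(k-|\kappa|)!}\,\Phi_k\bigl(x^{k-|\kappa|}s_\kappa[\hat u]\bigr).
\]
\end{lemma}

\begin{proof}
Put $u_j:=g_j\xi_1^{-j}-1$. By \eqref{g}, we have $u_j=\hat u_jT^j+O(T^{j+1})$. For $\rho\vdash n$, the binomial theorem and \eqref{cauchy} give
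\[
g_\rho=\xi_1^n\prod_j(1+u_j)^{m_j(\rho)}=\xi_1^n\sum_\tau I_\tau(\rho)u_\tau=\xi_1^n\sum_\kappa Y^\kappa(\rho)s_\kappa[u].
\]
Define $Q_\kappa(n):=\Phi_k\bigl([T^k]\,\xi_1^ns_\kappa[u]\bigr)$. We have $s_\kappa[u]=s_\kappa[\hat u]T^{|\kappa|}+O(T^{|\kappa|+1})$, and $[T^i]\xi_1^n$ is a polynomial in $n$ with leading term $(xn)^i/i!$. This proves the claims about vanishing, degrees and coefficients. By \eqref{M-formula}, we have $M^{\id_k}=\sum_\kappa Q_\kappa(n)Y^\kappa$ on $S_n$. So \eqref{pieri} gives the first formula in \eqref{Q-sums}. The second follows from it and \eqref{interlace} on taking $n$ large.
\end{proof}

We can now treat the whole range of $n$. The cancellation used here is a form of the classical modification rule for character polynomials.

\begin{proof}[Proof of Theorem~\ref{main-range}(i)]
Put $\Lambda_0:=\infty$. For $i\ge0$, let $\calB_i$ be the set of partitions $\kappa$ with
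\[
\Lambda_j+1\le\kappa_j\le\Lambda_{j-1}+1\quad(j\le i),\qquad \Lambda_{j+1}\le\kappa_j\le\Lambda_j\quad(j>i).
\]
Then $\calB_0=\{\kappa:\kappa\prec\Lambda\}$. The relation $\kappa\succ\Lambda^{(i)}$ imposes the conditions defining $\calB_i$ on every $\kappa_j$ with $j\ne i+1$, together with $\Lambda_{i+2}\le\kappa_{i+1}\le\Lambda_i+1$. Separating the cases $\kappa_{i+1}\le\Lambda_{i+1}$ and $\kappa_{i+1}>\Lambda_{i+1}$ gives
\[
\{\kappa:\kappa\succ\Lambda^{(i)}\}=\calB_i\sqcup\calB_{i+1}.
\]
Elements of $\calB_i$ have size at least $i$, so $Q_\kappa=0$ on $\calB_i$ for $i>k$. By \eqref{Q-sums}, the alternating sum in the theorem telescopes to $\sum_{\kappa\in\calB_0}Q_\kappa(n)=A^\Lambda_{\id_k}$. The last assertion also follows from \eqref{Q-sums}.
\end{proof}

\subsection{The leading coefficients}

\begin{proof}[Proof of Proposition~\ref{leading}]
First let $r\ge d$. By Proposition~\ref{transform}, $C_\lambda(r)$ is the coefficient of $n^{r-d}$ in $a^\lambda_{\id_r}(n)$. In the second sum of \eqref{Q-sums}, only $\kappa=\lambda$ can contribute to this coefficient. Hence
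\[
C_\lambda(r)=\frac1{(r-d)!}\,\Phi_r\bigl(x^{r-d}s_\lambda[\hat u]\bigr).
\]
We expand $s_\lambda[\hat u]$ by \eqref{hook-eval} with $X=1-x$, and we evaluate each term using
\begin{equation}\label{beta}
\frac2{z!}\int_0^1t^{2s+1}(1-t^2)^z\,dt=\frac{s!}{(z+s+1)!}\qquad(s,z>-1).
\end{equation}

For $r>d$, equations \eqref{Phi} and \eqref{beta} give $\Phi_r(x^{r-d}y^d)=(\frac d2)!/(r-\frac d2)!$. This also holds for $r=d$, when both sides are $1$. So the first term of \eqref{hook-eval} contributes $w\psi_{p,\alpha}(r)$ for the first triple in $\calL(\lambda)$.

Next let $\eta\subseteq\lambda$ be a hook of size $h=\eta_1+\len(\eta)-1$, and put $p:=d-h+1$. The term of $\eta$ in \eqref{hook-eval} is
\[
\frac{f^{\lambda/\eta}}{(d-h)!}\,(-1)^{\len(\eta)}\,y^{d-h}\,x(1-x)^{\eta_1-1}.
\]
By \eqref{Phi}, its contribution to $C_\lambda(r)$ is
\begin{equation}\label{hook-term}
\frac{(-1)^hf^{\lambda/\eta}}{(d-h)!\,(r-p)!}\cdot\frac2{(r-d)!}\int_0^1t^{d-\len(\eta)+1}(1-t)^{h-1}(1-t^2)^{r-d}\,dt.
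\end{equation}
Expand $(1-t)^{h-1}$ and apply \eqref{beta} with $s=\frac12(d-\len(\eta)+j)$ to the term of degree $j$. This shows that \eqref{hook-term} is the sum of $w\psi_{p,\alpha}(r)$ over the $h$ triples attached to $\eta$. The proposition follows for $r\ge d$.

For integers $0\le r<d$, we have $C_\lambda(r)=0$ and $\psi_{d,d/2}(r)=0$. It remains to check that the sum attached to each hook $\eta$ vanishes too. If $r<p$, then each of its terms is zero. The sum is an entire function of $r$, and it equals \eqref{hook-term} for all real $r>d-1$. The integral in \eqref{hook-term} is analytic for $\operatorname{Re}r>d-h$, so the equality persists for $p\le r<d$. At these integers, the factor $1/(r-d)!$ is zero.
\end{proof}

We record the range of the parameters in Definition~\ref{list-def}. A triple attached to a hook $\eta$ of size $h$ has $\alpha\ge\frac12(d-\eta_1)$ and $p+\alpha\le\frac12(3d-h)$. So for $d\ge1$, every triple in $\calL(\lambda)$ satisfies
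\begin{equation}\label{ranges}
d\ge p\ge d-\lambda_1-\len(\lambda)+2\ge1,\qquad \alpha\ge\frac{d-\lambda_1}2,\qquad p+\alpha\le\frac{3d}2,
\end{equation}
and only the first triple has $p+\alpha=\frac{3d}2$.

\begin{proof}[Proof of Theorem~\ref{main-formula}]
Apply $\calT_k$ to Proposition~\ref{leading}. Proposition~\ref{transform} and \eqref{T-psi} then give \eqref{closed}, because $(n)_d=(n)_{d-p}\,\rise{(n-d+1)}p$.

Now let $d\ge1$, and let $\theta^{(i)}_\lambda$ be defined by \eqref{theta}. Equation \eqref{lower-p} with $p'=0$ turns Proposition~\ref{leading} into
\[
C_\lambda=\sum_i\theta^{(i)}_\lambda\,(\tfrac i2)!\,\psi_{0,i/2}.
\]
By \eqref{ranges}, only $0\le i\le3d$ can occur. The term $i=0$ vanishes, since it requires $\alpha=0$ and $(0)_p=0$. Applying $\calT_k$ and \eqref{T-psi} gives \eqref{theta-form}. Finally, the coefficients in \eqref{theta-form} are unique. Indeed, the coefficients of $n^k$ in its summands are multiples of the sequences $1/(k!\,(k-\frac i2)!)$, which have distinct orders of growth in $k$.
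\end{proof}

\section{Applications}\label{applications}

\subsection{The largest real root}

\begin{proof}[Proof of Corollary~\ref{top-root}]
Put $n=k-1-\frac d2+v$. By Theorem~\ref{main-roots}, there are no roots with $v>\frac d2$, so it suffices to consider $-\frac12\le v\le\frac d2$. With $s:=\frac12(3d-i)$, we have
\[
\binom{n-d+\frac i2}{k}=\frac{\Gamma(k+v-s)}{k!\,\Gamma(v-s)}.
\]
By \eqref{theta}, the number $(\frac{3d}2)!\,\theta^{(3d)}_\lambda=\frac{f^\lambda}{d!}(\frac d2)!$ is positive. Divide \eqref{theta-form} by this number times $\Gamma(k+v)/(k!\,(k-\frac{3d}2)!)$. The term $i=3d$ becomes $1/\Gamma(v)$, and each other term is $O(k^{-2s})=O(1/k)$, uniformly in $v$. The only zero of $1/\Gamma(v)$ in our interval is the simple zero $v=0$. So for large $k$ there is a root in the interval, and every such root has $v=O(1/k)$.
\end{proof}

\begin{remark}
The corollary suggests that $k-1-\frac{|\lambda|}2$ might bound the real roots for every $k$. It does not. For $\lambda=(1^7)$, the partitions $\mu\succ\lambda$ of size at most $9$ are $(1^7)$, $(1^8)$, $(2,1^6)$, $(2,1^7)$ and $(3,1^6)$, with $D^\mu=0,1,3,4,12$. Thus $C_\lambda(7)=0$, $C_\lambda(8)=16/10!$ and $C_\lambda(9)=324/12!$. By \eqref{T-poly},
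\[
a^{(1^7)}_{\id_9}(n)=\frac{(n+1)(27n-122)}{11!},
\]
and $\frac{122}{27}>\frac92$.
\end{remark}

\subsection{The number of non-real roots}

We use Iskander's idea of separating the integer and half-integer terms, from the proof of \cite[Corollary 1.9]{Isk}. The gain comes from applying it to a shorter sum than \eqref{theta-form}.

\begin{lemma}\label{alternation}
Let $L\ge1$. A nonzero real polynomial of the form $G(x)=\sum_{i=0}^L\gamma_i\binom{x+i/2}{K}$ has at least $K-L$ roots in $[-\frac12,\infty)$, counted with multiplicity.
\end{lemma}

\begin{proof}
Assume that $K>L$. Put $e:=\lfloor L/2\rfloor$ and $J:=K-L+e$. The sum of the terms with $i$ even vanishes at $0,1,\dots,K-1-e$. So it equals $(x)_{K-e}B(x)$ for a polynomial $B$ of degree at most $e$. The terms with $i$ odd vanish at $x_t:=t-\frac12$ for $0\le t\le J$. Since $J\le K-e$, the values of $(x)_{K-e}$ at these points alternate strictly in sign. If $B=0$, then all the $x_t$ are roots of $G$, and we are done.

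Otherwise, let $G_1$ be the monic polynomial whose roots are those of $G$ in $[x_0,x_J]$, with the same multiplicities. The quotient $G/G_1$ has constant sign on this interval. So the numbers $G_1(x_t)B(x_t)$ alternate weakly in sign. Suppose that $\deg(G_1B)<J$. Then the $J$th finite difference $\sum_t(-1)^t\binom JtG_1(x_t)B(x_t)$ is zero, and all its terms have the same weak sign. Hence $G_1B$ vanishes at all $J+1$ points, which is impossible. Thus $\deg G_1\ge J-e=K-L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonreal}]
Let $H:=\lambda_1+\len(\lambda)-1$ and $p':=d-H+1$. By \eqref{ranges}, we may apply \eqref{lower-p} with this $p'$ to every term of Proposition~\ref{leading}. This writes $C_\lambda$ as a combination of the $\psi_{p',\alpha}$ with $\alpha\in\frac12\Z$ and $\frac{d-\lambda_1}2\le\alpha\le\frac{3d}2-p'$. By \eqref{T-psi}, the polynomial $G:=(n)_{H-1}\,a^\lambda_{\id_k}(n)$ therefore has the form in Lemma~\ref{alternation}, with
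\[
x=n-\frac{d+\lambda_1}2,\qquad K=k-p',\qquad L=2H+\lambda_1-2.
\]
So $G$ has at least $K-L$ real roots with $n\ge\frac{d+\lambda_1-1}2\ge\lambda_1-\frac12$. It has $\lambda_1-1$ further roots at $n=0,\dots,\lambda_1-2$, coming from the factor $(n)_{H-1}$. Since $\deg G\le K$, it has at most $L-\lambda_1+1=2H-1$ non-real roots. These form at most $H-1$ conjugate pairs.
\end{proof}

\subsection{A character polynomial orthogonal to every \texorpdfstring{$N_{\id_k}$}{N(id k)}}

\begin{proof}[Proof of Corollary~\ref{kernel}]
Let $2\tau$ be the partition obtained by doubling the parts of $\tau$. Then $F=\sum_{\tau\vdash6}2^{\len(\tau)}\chi^{(2,2,2)}_\tau I_{2\tau}$, which is nonzero because the $I_{2\tau}$ are linearly independent. For $n<12$, the function $F$ vanishes on $S_n$.

Let $n\ge12$. We have $I_{2\tau}(\rho)/z_\rho=1/(z_{2\tau}z_{\rho'})$ if $\rho$ is the union of $2\tau$ and a partition $\rho'$, and $I_{2\tau}(\rho)=0$ otherwise. Since $z_{2\tau}=2^{\len(\tau)}z_\tau$, equation \eqref{M-formula} gives
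\[
\frac1{n!}\sum_{\pi\in S_n}F(\pi)N_{\id_k}(\pi)=\sum_{\rho'\vdash n-12}\frac1{z_{\rho'}}\,\Phi_k\Biggl([T^k]\,g_{\rho'}\sum_{\tau\vdash6}\frac{\chi^{(2,2,2)}_\tau}{z_\tau}\,g_{2\tau}\Biggr).
\]
The inner sum is $s_{(2,2,2)}[u]$ with $u_j=g_{2j}=(\xi_1^2)^j+(\xi_2^2)^j-(T^2)^j$. It vanishes by \eqref{super-vanish}.
\end{proof}

\end{document}
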